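\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Ts}{\Theta^*}
\newcommand{\That}{\widehat{\Theta}}
\newcommand{\nuc}[1]{\|#1\|_1}
\newcommand{\opn}[1]{\|#1\|_{\mathrm{op}}}
\newcommand{\fro}[1]{\|#1\|_F}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\DeclareMathOperator{\trace}{trace}

\title{Estimation of (near) low-rank matrices:\\ a proof by taking the trace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Negahban and Wainwright bounds the Frobenius error of nuclear
norm regularized least squares, for a target of exactly or approximately low
rank, under restricted strong convexity. We give a half-page proof of this
theorem, with the same hypotheses and smaller constants. After a change of
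bases, we replace the nuclear norm of the estimate by its trace. The resulting
inequality both places the error in the restricted set and bounds its size.
The only property of the nuclear norm that we need is its duality with the
operator norm, which takes one line to prove. A small refinement of the
argument yields the optimal constants.
\end{abstract}

\section{Introduction}

In high-dimensional matrix estimation, the unknown matrix may have many more
entries than there are observations, and accurate recovery depends on
additional structure. A common assumption is that the matrix is close to one
of low rank, and a common way to exploit it is to penalize the nuclear
norm~\cite{Fazel,RFP}. Negahban and Wainwright~\cite[Theorem~1]{NW} proved a
deterministic error bound for the resulting least-squares estimator. It rests
on two conditions: the loss must be curved on a certain set of directions, and
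the regularization parameter must dominate the noise. They derived from it
rates for multivariate regression, autoregressive processes and compressed
sensing.

Bounds of this type have been proved in three ways. The original argument
parallels the analysis of the Lasso by Bickel et al.~\cite{BRT}. It combines
the rank-$2r$ decomposition of Recht et al.~\cite{RFP}, the additivity of the
nuclear norm over orthogonal blocks, several triangle inequalities, and a
comparison of the nuclear and Frobenius norms. It was abstracted into the
theory of decomposable regularizers~\cite{NRWY}, which is also the textbook
treatment~\cite[Chapters~9--10]{Wainwright}. Koltchinskii et al.~\cite{KLT}
work instead with first-order optimality conditions and the subdifferential of
the nuclear norm at a low-rank comparison matrix; see also Elsener and van de
Geer~\cite{EvdG}. Finally, Oymak et al.~\cite{OMFH} reduce matrix problems to
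vector problems through Mirsky's singular value inequality, a method recently
applied to the penalized estimator by Zhang~\cite{Zhang}. This last method is
short once Mirsky's inequality is granted, but it leads to a different set of
directions from the one in~\cite{NW}.

The aim of this paper is to prove the theorem of~\cite{NW} without any of these
tools. We choose bases in which the leading block of the target and the
trailing block of the error are both diagonal and non-negative. In these bases
the trace is a good enough lower bound for the nuclear norm of the estimate.
Since the trace is linear, the penalty and the noise merge into a single matrix
of operator norm at most $3/2$, and the theorem follows from two ways of
bounding one inner product.

The matrix that represents this trace is not new. For a target of exactly low
rank, it is a subgradient chosen to attain the nuclear norm of the trailing
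block of the error. That choice appears in the dual certificate arguments of
Cand\`es and Recht~\cite{CR} and Recht~\cite{Recht}, and in Koltchinskii et
al.~\cite{KLT}, which is the closest earlier work. The latter paper also
measures the projected noise in Frobenius norm, as we do. Our observation is
that the matrix need not be a subgradient at all. Paired directly with the
estimate, it accounts for the approximation error and for the restricted set
in the same step, and no convex analysis is required.

Section~\ref{SecBackground} sets up the problem, and Section~\ref{SecResults}
states the theorem together with a version having optimal constants. The
proofs are in Section~\ref{SecProofs}. In Section~\ref{SecDiscussion} we compare
the argument with the earlier ones.

\paragraph{Notation:} For $A,B\in\R^{k\times p}$ we write
$\ip{A}{B}=\trace(A^TB)$, and we let $\sigma_1(A)\ge\sigma_2(A)\ge\cdots$ be
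the singular values of $A$. The nuclear, operator and Frobenius norms are
$\nuc{A}=\sum_i\sigma_i(A)$, $\opn{A}=\sigma_1(A)$ and
$\fro{A}=\ip{A}{A}^{1/2}$.

\section{Background and problem set-up}
\label{SecBackground}

\subsection{The observation model and the estimator}

Let $\Ts\in\R^{k\times p}$ be the unknown matrix. We observe
$y=\X(\Ts)+\varepsilon\in\R^N$, where $\X:\R^{k\times p}\to\R^N$ is a linear
operator with adjoint $\X^*$, and $\varepsilon$ is an arbitrary noise vector.
For a regularization parameter $\lambda>0$, the estimator is any solution
\begin{equation}
\label{EqnSDP}
\That\in\arg\min_{\Theta\in\R^{k\times p}}
\Big\{\frac{1}{2N}\|y-\X(\Theta)\|_2^2+\lambda\nuc{\Theta}\Big\}.
\end{equation}

\subsection{Restricted strong convexity}

Fix an integer $1\le r\le\min\{k,p\}$ and a singular value decomposition of
$\Ts$. Let $P$ and $Q$ be the orthogonal projections onto the spans of its top
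$r$ left and right singular vectors. For any $A\in\R^{k\times p}$, put
\[
A''=(I-P)A(I-Q)\qquad\text{and}\qquad A'=A-A''.
\]
The distance of the target from rank $r$ is measured by
\[
\tau=\nuc{(\Ts)''}=\sum_{i>r}\sigma_i(\Ts),
\]
the quantity written $\nuc{\Pi_{\mathcal{M}^\perp(U^r,V^r)}(\Ts)}$
in~\cite{NW}. For a tolerance $\delta\ge0$, the restricted set of~\cite{NW} is
\begin{equation}
\label{EqnSet}
\C(r;\delta)=\big\{\Delta\in\R^{k\times p}\;:\;\fro{\Delta}\ge\delta,\quad
\nuc{\Delta''}\le3\nuc{\Delta'}+4\tau\big\}.
\end{equation}
The operator $\X$ satisfies \emph{restricted strong convexity} (RSC) over this
set, with parameter $\kappa>0$, if
\begin{equation}
\label{EqnRSC}
\frac{1}{2N}\|\X(\Delta)\|_2^2\ge\kappa\fro{\Delta}^2
\qquad\text{for all }\Delta\in\C(r;\delta).
\end{equation}

\section{Main results and some consequences}
\label{SecResults}

\subsection{The error bound}

\begin{theorem}
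\label{ThmMain}
Assume the RSC condition~\eqref{EqnRSC}, and let
$\lambda\ge2\opn{\X^*(\varepsilon)}/N$. Then every solution
of~\eqref{EqnSDP} obeys
\begin{equation}
\label{EqnMain}
\fro{\That-\Ts}\le\max\bigg\{\delta,\;
\frac{3\sqrt2\,\lambda\sqrt r}{\kappa},\;
\Big[\frac{4\lambda\tau}{\kappa}\Big]^{1/2}\bigg\}.
\end{equation}
\end{theorem}

Theorem~1 of~\cite{NW} is the same statement with $32$ in place of $3\sqrt2$
and $16$ in place of $4$. It therefore follows from Theorem~\ref{ThmMain}, and
so does everything deduced from it.

\subsection{Optimal constants}

The next result is not needed for Theorem~\ref{ThmMain}. It shows that the
method, with slightly more care, loses nothing in either term.

\begin{proposition}
\label{PropSharp}
Under the assumptions of Theorem~\ref{ThmMain}, and with
$a=3\lambda/(4\kappa)$,
\begin{equation}
\label{EqnSharp}
\fro{\That-\Ts}\le\max\big\{\delta,\;a\sqrt r+\sqrt{a\tau}\big\}.
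\end{equation}
Neither $a\sqrt r$ nor $\sqrt{a\tau}$ can be multiplied by a universal constant
smaller than one, even if the other term is multiplied by a larger one.
\end{proposition}

In particular, if $\Ts$ has rank $r$ and $\delta=0$, then the error is at most
$\frac34\lambda\sqrt r/\kappa$, and this value can be attained.

\section{Proofs}
\label{SecProofs}

If $B=\sum_i\sigma_i(B)u_iv_i^T$ is a singular value decomposition, then
$\ip{A}{B}=\sum_i\sigma_i(B)\,u_i^TAv_i$. This gives the duality inequality
\begin{equation}
\label{EqnDual}
|\ip{A}{B}|\le\opn{A}\,\nuc{B}.
\end{equation}

\subsection{Proof of Theorem~\ref{ThmMain}}

Put $\Delta=\That-\Ts$, $G=\X^*(\varepsilon)/(N\lambda)$ and
$L=\|\X(\Delta)\|_2^2/(2N\lambda)$, so that $\opn{G}\le\frac12$ and $L\ge0$.
The objective in~\eqref{EqnSDP} is no larger at $\That$ than at $\Ts$.
Expanding the square, this says that
\begin{equation}
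\label{EqnBasic}
L\le\ip{G}{\Delta}+\nuc{\Ts}-\nuc{\That}.
\end{equation}

Extend the top $r$ left and right singular vectors of $\Ts$ to orthonormal
bases of $\R^k$ and $\R^p$, using singular vectors of $\Delta''$ viewed as a
map from $\ker Q$ to $\ker P$. Write all matrices in these bases, which changes
no norm or inner product. Then $A'$ consists of the first $r$ rows and the
first $r$ columns of $A$, and $A''$ is the remaining block. Moreover, $(\Ts)'$
and $\Delta''$ are diagonal with non-negative entries.

Let $J$ be the $k\times p$ matrix with ones on the diagonal and zeros
elsewhere, so that $\ip{J}{\cdot}$ is the trace and $\opn{J}=1$. We have
$\ip{J}{(\Ts)'}=\nuc{\Ts}-\tau$, and $\ip{J}{(\Ts)''}\ge-\tau$
by~\eqref{EqnDual}. Hence, by~\eqref{EqnDual} again,
\[
\nuc{\That}\;\ge\;\ip{J}{\Ts+\Delta}\;\ge\;\nuc{\Ts}-2\tau+\ip{J}{\Delta}.
\]
Insert this into~\eqref{EqnBasic} and set $M=G-J$, so that
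$\opn{M}\le\frac32$. Since $\ip{J}{\Delta''}=\nuc{\Delta''}$ and
$\ip{G}{\Delta''}\le\frac12\nuc{\Delta''}$, we obtain
\begin{equation}
\label{EqnKey}
\boxed{\;L+\tfrac12\nuc{\Delta''}\;\le\;\ip{M}{\Delta'}+2\tau.\;}
\end{equation}

First drop $L$ from~\eqref{EqnKey} and use
$\ip{M}{\Delta'}\le\frac32\nuc{\Delta'}$. This gives
$\nuc{\Delta''}\le3\nuc{\Delta'}+4\tau$. So either $\fro{\Delta}<\delta$ and
we are done, or $\Delta\in\C(r;\delta)$ and $L\ge\kappa\fro{\Delta}^2/\lambda$.

In the second case, drop $\frac12\nuc{\Delta''}$ from~\eqref{EqnKey} instead.
Every row and column of $M$ has length at most $\frac32$, so
$\fro{M'}\le\frac32\sqrt{2r}$. Applying Cauchy--Schwarz to
$\ip{M}{\Delta'}=\ip{M'}{\Delta}$ yields
\[
\frac{\kappa}{\lambda}\fro{\Delta}^2
\;\le\;\tfrac32\sqrt{2r}\,\fro{\Delta}+2\tau
\;\le\;\max\big\{3\sqrt{2r}\,\fro{\Delta},\;4\tau\big\},
\]
which implies~\eqref{EqnMain}. \qed

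\subsection{Proof of Proposition~\ref{PropSharp}}

We keep the notation and the bases of the previous proof. As shown there, we
may assume that $L\ge\kappa\fro{\Delta}^2/\lambda$.

\paragraph{Upper bound:} We begin with a standard use of convexity, which
replaces the first-order condition in~\cite{KLT}. For $t\in(0,1)$, compare the
objective at $\That$ with its value at $(1-t)\That+t\Ts$. The nuclear norm of
the latter matrix is at most $(1-t)\nuc{\That}+t\nuc{\Ts}$. After division by
$t\lambda$, we obtain~\eqref{EqnBasic} with $(2-t)L$ on the left, and letting
$t\to0$ gives
\begin{equation}
\label{EqnBasicTwo}
2L\le\ip{G}{\Delta}+\nuc{\Ts}-\nuc{\That}.
\end{equation}

Next we replace $J$ by $Z=J'+G''$. This matrix is block diagonal, so
$\opn{Z}\le1$. It satisfies $G-Z=M'$ and
\[
\ip{Z}{\Ts}=\nuc{\Ts}-\tau+\ip{G}{(\Ts)''}\ge\nuc{\Ts}-\tfrac32\tau.
\]
Inserting $\nuc{\That}\ge\ip{Z}{\Ts+\Delta}$ into~\eqref{EqnBasicTwo}, we find
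that $2L\le\ip{M'}{\Delta}+\frac32\tau$.

Finally, we bound $\fro{M'}$ more carefully. Fix $i\le r$ and let
$g=G_{ii}\in[-\frac12,\frac12]$. Row $i$ and column $i$ of $G$ each have
squared length at most $\frac14$. The squares of the entries of $M$ that lie in
row $i$ or column $i$ therefore sum to at most
\[
(1-g)^2+2\big(\tfrac14-g^2\big)=\tfrac52-(1+g)^2\le\tfrac94.
\]
Summing over $i\le r$ gives $\fro{M'}\le\frac32\sqrt r$. Altogether,
$\fro{\Delta}^2\le a\sqrt r\,\fro{\Delta}+a\tau$, which
implies~\eqref{EqnSharp}.

\paragraph{Optimality:} We use the familiar shrinkage bias of singular value
thresholding (see, e.g., \cite[Section~1]{MZ}), with noise that reinforces it.
Fix $\lambda,\kappa>0$, and take $\delta=0$, $k=p=s\ge r$ and $N=s^2$. Let
$\X(\Theta)$ list the entries of $\sqrt{2\kappa N}\,\Theta$, so
that~\eqref{EqnRSC} holds with equality for every matrix. Take $\Ts=aI$. Since
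$\X^*$ is onto, we can choose $\varepsilon$ so that $G=-\frac12I$.

Because $2a\kappa/\lambda=\frac32$, the objective in~\eqref{EqnSDP} equals, up
to an additive constant,
\[
\kappa\fro{\Theta}^2+\lambda\big(\nuc{\Theta}-\trace\Theta\big).
\]
By~\eqref{EqnDual}, its unique minimizer is $\That=0$. Thus the error is
$a\sqrt s$, while $\tau=a(s-r)$. For $s=r$, the error equals $a\sqrt r$ and
$\tau=0$. For $r$ fixed and $s\to\infty$, the ratio of the error to
$\sqrt{a\tau}$ tends to one, and the term $a\sqrt r$ is negligible. \qed

\section{Discussion}
\label{SecDiscussion}

Because curvature is assumed only on $\C(r;\delta)$, our proof keeps the
outline of the original: locate the error, then bound it. The original is not
long, and the gain lies in how little is needed to carry out that outline. The
table lists what each approach uses beyond the duality
inequality~\eqref{EqnDual} and Cauchy--Schwarz.

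\begin{center}
\begin{tabular}{l|cccc}
 & \cite{NW,NRWY} & \cite{KLT} & \cite{OMFH,Zhang} & Theorem~\ref{ThmMain}\\
\hline
Additivity over orthogonal blocks & yes & no & no & no\\
Rank-$2r$ decomposition & yes & yes & no & no\\
Subdifferential calculus & no & yes & no & no\\
Mirsky's inequality & no & no & yes & no\\
\hline
Treats the set $\C(r;\delta)$ & yes & no & no & yes
\end{tabular}
\end{center}

The last row matters for proving the theorem at full strength. Koltchinskii et
al.\ use a cone attached to a comparison matrix of exactly low rank. Mirsky's
inequality places the error in the set where
\[
\sum_{i>r}\sigma_i(\Delta)\le3\sum_{i\le r}\sigma_i(\Delta)+4\tau,
\]
and condition~\eqref{EqnRSC} need not give curvature there. For example, let
$k=p=2$, $r=1$ and $\Ts=e_1e_1^T$, and let $\X$ reveal every entry except the
$(2,2)$ entry. The closed cone $\C(1;0)$ meets the kernel of $\X$ only at zero,
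so~\eqref{EqnRSC} holds for some $\kappa>0$ by compactness. Yet
$\Delta=e_2e_2^T$ satisfies the singular value condition and has
$\X(\Delta)=0$.

Lastly, the proof of Theorem~\ref{ThmMain} uses the definition of $\That$ only
through~\eqref{EqnBasic}. The bound~\eqref{EqnMain} therefore holds for every
matrix whose objective value is at most that of $\Ts$. This includes minimizers
over any constraint set that contains $\Ts$, whether or not it is convex.

\begin{thebibliography}{99}

\bibitem{BRT}
P.~J. Bickel, Y.~Ritov and A.~B. Tsybakov.
Simultaneous analysis of Lasso and Dantzig selector.
\emph{Ann. Statist.}, 37(4):1705--1732, 2009.

\bibitem{CR}
E.~J. Cand\`es and B.~Recht.
Exact matrix completion via convex optimization.
\emph{Found. Comput. Math.}, 9(6):717--772, 2009.

\bibitem{EvdG}
A.~Elsener and S.~van de Geer.
Robust low-rank matrix estimation.
arXiv:1603.09071, 2016.

\bibitem{Fazel}
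M.~Fazel.
\emph{Matrix Rank Minimization with Applications}.
PhD thesis, Stanford University, 2002.

\bibitem{KLT}
V.~Koltchinskii, K.~Lounici and A.~B. Tsybakov.
Nuclear-norm penalization and optimal rates for noisy low-rank matrix
completion.
\emph{Ann. Statist.}, 39(5):2302--2329, 2011.

\bibitem{MZ}
A.~D. McRae and R.~Y. Zhang.
Sharp recovery and landscape guarantees for the nonconvex matrix LASSO.
arXiv:2604.19381, 2026.

\bibitem{NRWY}
S.~Negahban, P.~Ravikumar, M.~J. Wainwright and B.~Yu.
A unified framework for high-dimensional analysis of $M$-estimators with
decomposable regularizers.
\emph{Statist. Sci.}, 27(4):538--557, 2012.

\bibitem{NW}
S.~Negahban and M.~J. Wainwright.
Estimation of (near) low-rank matrices with noise and high-dimensional scaling.
arXiv:0912.5100, 2009; \emph{Ann. Statist.}, 39(2):1069--1097, 2011.

\bibitem{OMFH}
S.~Oymak, K.~Mohan, M.~Fazel and B.~Hassibi.
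A simplified approach to recovery conditions for low rank matrices.
arXiv:1103.1178, 2011.

\bibitem{Recht}
B.~Recht.
A simpler approach to matrix completion.
\emph{J. Mach. Learn. Res.}, 12:3413--3430, 2011.

\bibitem{RFP}
B.~Recht, M.~Fazel and P.~A. Parrilo.
Guaranteed minimum-rank solutions of linear matrix equations via nuclear norm
minimization.
\emph{SIAM Rev.}, 52(3):471--501, 2010.

\bibitem{Wainwright}
M.~J. Wainwright.
\emph{High-Dimensional Statistics: A Non-Asymptotic Viewpoint}.
Cambridge University Press, 2019.

\bibitem{Zhang}
R.~Y. Zhang.
Sharp restricted isometry thresholds for global minima of rank-restricted
matrix LASSO.
arXiv:2608.29018, 2026.

\end{thebibliography}

\end{document}
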